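\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}

\title{The Radon transform of stellar Doppler imaging; null space and injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the null space of the Radon transform, $R_w$, which underlies Doppler imaging of rotating stars. $R_w$ integrates a function on the sphere over the visible halves of the circles parallel to the rotation axis, with a limb darkening weight, $w$. These circles are symmetric about the equator, so the Bolker condition fails. Our main theorem shows that the data nevertheless determine any $L^2$ function on the whole visible surface, up to a function of latitude. This holds for every inclination strictly between $0$ and $\pi/2$, and for a class of weights which includes the standard limb darkening laws. We parametrize the remaining null space exactly, and prove that two spectral lines with different linear limb darkening laws give an injective transform.
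\end{abstract}

\maketitle

\section{Introduction}

In this paper, we solve the uniqueness problem for the linear model of Doppler imaging. Each point on the surface of a rotating star shifts a spectral line in proportion to its velocity along the line of sight. The observed line profile therefore records weighted integrals of the surface brightness, $f$, over curves of constant velocity, and these curves sweep across the surface as the star turns. We denote the resulting Radon transform by $R_w$. It depends on a limb darkening weight, $w$, and on the inclination, $\iota$, which is the angle between the rotation axis and the line of sight. The problem is to decide which features of $f$ are determined by $R_wf$.

The method goes back to \cite{Deutsch,Goncharskii,VP}, and is used to map stars and brown dwarfs \cite{Crossfield}. In practice, one map is selected from those which fit the data, by maximum entropy or Tikhonov regularization \cite{VPH,PTV}, or a posterior distribution of maps is computed \cite{Ureshino}.

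In \cite{Luger}, the authors express the forward model in closed form in a spherical harmonic basis. They describe surface mapping as ill-posed because of intrinsic degeneracies and a large null space. They note the exact degeneracy between the two hemispheres when $\iota=\pi/2$, and study other inclinations by numerical experiment. In \cite{WD}, the authors point out that velocities alone cannot distinguish north from south, so that this information must come from self-obscuration, and they exhibit mirrored features in reconstructions. We know of no earlier uniqueness theorem, or description of the null space, for $0<\iota<\pi/2$.

The closest mathematical results concern the vertical slice transform, which integrates over the same circles as $R_w$, but over all of each circle and with constant weight. In \cite{GRS,ZS,HQ,Rubin}, the authors derive inversion formulae and singular value decompositions for this transform. Its null space consists of the functions which are odd about the equator, and on even functions it reduces to the Radon transform on a disc. No such reduction is available for $R_w$, as the weight is not symmetric and half of each circle is hidden.

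In \cite{Cormack,Quinto,AGL}, the authors prove injectivity for rotation invariant Radon transforms by expanding in Fourier series and solving a scalar Volterra equation for each coefficient. We start in the same way, but obtain a $2\times2$ Volterra system which couples the two hemispheres. The system is singular at the equator, and it degenerates at a number of other latitudes which grows with the Fourier index. Classical Volterra theory does not apply at these points.

In our work, we show that none of these points gives rise to a solution. At the equator, we find a closed formula for the determinant of the Mellin symbol of the system, and deduce that it has no zeros in the relevant half-plane. At the other points, we compute the exponent of a possible solution, and show that it is too singular to be in $L^2$. It follows that, for $0<\iota<\pi/2$, the data determine $f$ up to a function of latitude on all of the surface that ever comes into view, including its southern part (Theorem \ref{thm:main}). In particular, the data determine any pattern of dark spots which does not encircle the star. We then show that the null space contains exactly one element for each zonal function on the visible southern zone (Theorem \ref{thm:null}), and that a second spectral line can remove it (Theorem \ref{thm:two}).

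Section \ref{sect:defns} contains definitions and a uniqueness lemma for singular Volterra systems. In section \ref{sect:main}, we define $R_w$, prove our main theorem, and give examples. In section \ref{sect:null}, we describe the null space and prove injectivity for two lines.

\section{Definitions from Mellin analysis}\label{sect:defns}

Throughout, $a\in\{1,2\}$, and $c,c_j$ denote positive constants. We set
\[
\Hh=\{s\in\mathbb{C}:\operatorname{Re}s\geq-1/2\},\qquad \tilde k(s)=\int_0^1k(t)t^s\dd t .
\]
By Stirling's formula, for fixed $\alpha\geq1$ and $d>0$, the Beta function satisfies
\begin{equation}\label{beta}
c^{-1}|s+1|^{-d}\leq|B(s+\alpha,d)|\leq c|s+1|^{-d},\qquad s\in\Hh .
\end{equation}

\begin{definition}
We define the Banach spaces
\begin{align*}
\Nc&=\{(1-t)^{-1/2}g(t): g\in W^{1,1}(0,1)\},\\
\Gc_a&=\{k\in W^{a+1,1}(0,1): k^{(j)}(1)=0\text{ for }0\leq j<a\},
\end{align*}
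normed by the Sobolev norms of $g$ and $k$, respectively. Let $\Xc$ be one of these spaces. An \emph{$\Xc$-kernel} is a smooth map $x\mapsto k(x,\cdot)\in\Xc$, defined for small $x>0$, such that
\[
\|(x\partial_x)^j(k(x,\cdot)-k_0)\|_{\Xc}\leq c_jx^\delta,\qquad j\geq0,
\]
for some $k_0\in\Xc$ and $\delta>0$. We call $Ku(x)=\int_0^1k(x,t)u(xt)\dd t$ an \emph{$\Xc$-operator}, with \emph{limit kernel} $k_0$ and \emph{symbol} $\tilde k_0$.
\end{definition}

Note that $\Gc_2\subset\Gc_1$ continuously. The monotonicity argument in part (b) of the next lemma is classical; see \cite{Polya}.

\begin{lemma}\label{lem:symbols}
Let $s\in\Hh$.
\begin{enumerate}
\item[(a)] We have $|\tilde k(s)|\leq c\|k\|_{\Xc}|s+1|^{-d}$, where $d=1/2$ if $\Xc=\Nc$, and $d=a+1$ if $\Xc=\Gc_a$.
\item[(b)] If $k\geq0$ is nondecreasing, and $k-c_0(1-t)^{-1/2}$ has bounded variation for some $c_0>0$, then $|\tilde k(s)|\geq c|s+1|^{-1/2}$.
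\end{enumerate}
\end{lemma}

\begin{proof}
For $\Gc_a$, integrate by parts $a+1$ times. For $\Nc$, one integration by parts reduces the claim to
\[
\Big|\int_0^{t_1}t^s(1-t)^{-1/2}\dd t\Big|\leq c|s+1|^{-1/2},\qquad 0<t_1\leq1 .
\]
To see this, let $L=2+|s|$. The part of the integral with $t\geq1-1/L$ is $O(L^{-1/2})$, and the rest is $O(L^{1/2}/|s+1|)$ after integrating by parts.

In case (b), Fubini's theorem gives
\[
(s+1)\tilde k(s)=k(0+)+\int_{(0,1)}(1-t^{s+1})\dd k(t).
\]
This has positive real part, so $\tilde k$ has no zeros in $\Hh$. Also, $\tilde k(s)=c_0B(s+1,1/2)+O(|s+1|^{-1})$, and \eqref{beta} gives the bound for large $|s|$.
\end{proof}

Volterra operators whose kernels do not depend on $x$ are Mellin convolutions, and their inversion by means of symbols is well known (see, e.g., \cite{Vainikko}). We need the following version, for perturbed systems of mixed order.

\begin{lemma}\label{lem:volterra}
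Let $K_{11},K_{21}$ be $\Nc$-operators and $K_{12},K_{22}$ be $\Gc_a$-operators, with symbols $\sigma_{jk}$. The following hold for all sufficiently small $\eps>0$.
\begin{enumerate}
\item[(a)] Suppose $|\sigma_{11}(s)|\geq c|s+1|^{-1/2}$ on $\Hh$. Then, for each $q\in L^2(0,\eps)$, there is exactly one $p\in L^2(0,\eps)$ with $K_{11}p+K_{12}q=0$ on $(0,\eps)$.
\item[(b)] Suppose $|\det(\sigma_{jk}(s))|\geq c|s+1|^{-a-3/2}$ on $\Hh$. If $p,q\in L^2(0,\eps)$ and $K_{j1}p+K_{j2}q=0$ on $(0,\eps)$ for $j=1,2$, then $p=q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Hc^\nu$ be the space of distributions $u$ on $(0,\infty)$ for which $e^{\xi/2}u(e^\xi)\in H^\nu(\mathbb{R})$, so that $\Hc^0=L^2(0,\infty)$. We call an operator \emph{causal} if it preserves the property of vanishing on $(0,x_1)$, for every $x_1>0$.

A holomorphic function $\sigma$ of polynomial growth on $\Hh$ defines the operator $\sigma(x\partial_x)$, which is the Fourier multiplier $\sigma(-1/2+i\tau)$ in the variable $\xi$. It is causal by the Paley--Wiener--Schwartz theorem, and it maps $\Hc^\nu$ to $\Hc^{\nu+d}$ if $|\sigma(s)|\leq c|s+1|^{-d}$. The operator with kernel $k_0(t)$ is $\tilde k_0(x\partial_x)$.

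Let $K$ be an $\Xc$-operator with kernel $k$, and let $d$ be as in Lemma \ref{lem:symbols}. Take a smooth cutoff, $\chi$, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $K^\eps$ be the operator with kernel $k_0+\chi(x/\eps)(k-k_0)$. It agrees with $K$ for $x<\eps$. As an $\Xc$-valued function of $\xi=\log x$, each derivative of the second term has $L^1$ norm $O(\eps^\delta)$. By Fourier inversion,
\[
\chi(x/\eps)(k(x,t)-k_0(t))=\int_{\mathbb{R}}x^{i\zeta}g_\zeta(t)\dd\zeta,\qquad \|g_\zeta\|_{\Xc}\leq c\,\eps^\delta(1+|\zeta|)^{-2}.
\]
Multiplication by $x^{i\zeta}$ has norm $O((1+|\zeta|)^{1/2})$ on $\Hc^{1/2}$. Hence, by Lemma \ref{lem:symbols}(a),
\[
K^\eps-\tilde k_0(x\partial_x)=\int_{\mathbb{R}} x^{i\zeta}\,\tilde g_\zeta(x\partial_x)\dd\zeta:\ \Hc^{1/2-d}\to\Hc^{1/2}
\]
is causal and has norm $O(\eps^\delta)$.

In case (b), Cramer's rule shows that the first row of the inverse of $(\sigma_{jk})$ is $O(|s+1|^{1/2})$, and the second row is $O(|s+1|^{a+1})$. Thus
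\[
(\sigma_{jk}(x\partial_x)):\Hc^0\times\Hc^{-a-1/2}\to\Hc^{1/2}\times\Hc^{1/2}
\]
has a bounded causal inverse. By a Neumann series, so does $(K^\eps_{jk})$ when $\eps$ is small. Extend $p$ and $q$ by zero. Their image under $(K^\eps_{jk})$ vanishes on $(0,\eps)$, and so they vanish there too.

In case (a), the same argument shows that $K_{11}^\eps:\Hc^0\to\Hc^{1/2}$ has a bounded causal inverse. Then $p=-(K_{11}^\eps)^{-1}K_{12}^\eps q$ is a solution, and causality gives uniqueness on $(0,\eps)$.
\end{proof}

\section{The Doppler imaging transform}\label{sect:main}

In this section, we define $R_w$ and show that its null space contains only zonal functions. We fix the inclination $0<\iota<\pi/2$, and write
\[
S=\sin\iota,\qquad C=\cos\iota .
\]
The star is the unit sphere, $\Sph$, with rotation axis $e_3$. Let $e_\phi=(\cos\phi,\sin\phi,0)$ and $e_\phi^\perp=(-\sin\phi,\cos\phi,0)$. At rotation phase $\phi$, the observer lies in the direction $Se_\phi+Ce_3$. The velocity of $\omega\in\Sph$ along the line of sight is proportional to $v=\omega\cdot e_\phi^\perp$. The points with velocity $v\in(-1,1)$ form the circle
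\[
\omega(\phi,v,\theta)=v\,e_\phi^\perp+\rho\sin\theta\,e_\phi+\rho\cos\theta\,e_3,\qquad \rho=\sqrt{1-v^2},
\]
and the surface element is $\mathrm{d}v\dd\theta$. The cosine of the angle between $\omega$ and the observer is $\mu=\rho\cos(\theta-\iota)$, and $\omega$ is visible when $\mu>0$.

\begin{definition}
A \emph{weight of order $a$} is a function with $w(\mu)=0$ for $\mu\leq0$, and $w(\mu)=\mu^a\ell(\mu)$ for $0<\mu\leq1$. Here $\ell$ is smooth and positive on $(0,1]$, and
\begin{equation}\label{ell}
|(\mu\partial_\mu)^j(\ell(\mu)-1)|\leq c_j\mu^\delta,\qquad j\geq0,
\end{equation}
for some $\delta\in(0,1]$. The weight is \emph{admissible} if $\ell(\mu)/\mu$ is nonincreasing, that is, if $\mu w'(\mu)\leq(a+1)w(\mu)$.
\end{definition}

For brightness mapping, $a=1$. The factor $\mu$ accounts for foreshortening, and $\ell$ is the limb darkening law, normalized to equal $1$ at the limb. Our transform is
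\begin{equation}\label{R}
R_wf(\phi,v)=\int_{-\pi}^{\pi}w(\rho\cos(\theta-\iota))f(\omega(\phi,v,\theta))\dd\theta .
\end{equation}
By the Cauchy--Schwarz inequality, it is bounded from $L^2(\Sph)$ to $L^2((0,2\pi)\times(-1,1))$.

The measured line profile at phase $\phi$ is the convolution of $R_wf(\phi,\cdot)$ with a fixed local profile \cite{Luger,Ureshino}. If the local profile is integrable and nonzero, this convolution determines $R_wf(\phi,\cdot)$, because the Fourier transform of the latter is entire.

A function is \emph{zonal} if it depends only on $\omega_3$. For $0<r\leq1$, let
\[
Z_r=\{\omega\in\Sph:-rS<\omega_3<r\}.
\]
This is the region swept out by the visible arcs with $\rho<r$. Up to a null set, $Z_1$ is the part of the star which comes into view. The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $0<\iota<\pi/2$, let $w$ be an admissible weight of order $1$ or $2$, and let $f\in L^2(\Sph)$. If $R_wf=0$, then $f$ is zonal on $Z_1$. More generally, if $0<r\leq1$ and $R_wf(\phi,v)=0$ for almost all $(\phi,v)$ with $v^2>1-r^2$, then $f$ is zonal on $Z_r$.
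\end{theorem}

The proof follows three preparatory subsections.

\subsection{Reduction to a Volterra system}
Write $f=\sum_mf_m(\omega_3)e^{im\varphi}$, where $\varphi$ is longitude. For fixed $m$, we split $f_m$ into its northern and visible southern parts,
\[
p(z)=f_m(z),\qquad q(z)=f_m(-Sz),\qquad 0<z<1 .
\]
Both are in $L^2(0,1)$. For a function $h(\rho,y)$, define
\begin{align}
N_hp(\rho)&=\int_0^\rho\frac{w(Cz+Sy)h(\rho,y)+w(Cz-Sy)h(\rho,-y)}{y}\,p(z)\dd z, &y&=\sqrt{\rho^2-z^2},\label{N}\\
G_hq(\rho)&=S\int_0^\rho\frac{w(S(Y-Cz))h(\rho,Y)}{Y}\,q(z)\dd z, &Y&=\sqrt{\rho^2-S^2z^2}.\label{G}
\end{align}
We note that
\begin{equation}\label{limb}
Y-Cz=\frac{\rho^2-z^2}{Y+Cz}.
\end{equation}
Let $\gamma(\rho,y)=\arctan(y/\sqrt{1-\rho^2})$. We write $N_1,G_1$ for the operators with $h=\cos m\gamma$, and $N_2,G_2$ for those with $h=\sin m\gamma$.

\begin{proposition}\label{prop:system}
The $m$th Fourier coefficient in $\phi$ of $R_wf$ vanishes for almost all $v$ with $v^2>1-r^2$ if and only if
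\begin{equation}\label{system}
N_1p+G_1q=0,\qquad N_2p+G_2q=0\qquad\text{on }(0,r).
\end{equation}
\end{proposition}

\begin{proof}
For $\pm v>0$, the longitude of $\omega(\phi,v,\theta)$ is $\phi\pm(\pi/2-\gamma(\rho,\rho\sin\theta))$. The Fourier coefficient is therefore
\[
(\pm i)^m\int_{-\pi}^\pi w(\rho\cos(\theta-\iota))\,e^{\mp im\gamma(\rho,\rho\sin\theta)}f_m(\rho\cos\theta)\dd\theta .
\]
It vanishes at both $v$ and $-v$ exactly when the integrals with $\cos m\gamma$ and $\sin m\gamma$ in place of the exponential vanish. Where $\cos\theta>0$, we substitute $z=\rho\cos\theta$, which covers $(0,\rho)$ twice and gives \eqref{N}. Where $\cos\theta<0$, we substitute $Sz=-\rho\cos\theta$. Such a point is visible only if $\sin\theta>0$ and $Y>Cz$. By \eqref{limb}, the last condition is $z<\rho$, and we obtain \eqref{G}.
\end{proof}

We will use the following observation twice. Let $e>0$ and $E$ be smooth functions on $[0,x_0]\times[0,1]$. Then
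\begin{equation}\label{Gkernel}
(1-t)^a\,\ell\big(x(1-t)e(x,t)\big)E(x,t)
\end{equation}
is a $\Gc_a$-kernel, with limit $(1-t)^aE(0,t)$. Indeed, by \eqref{ell}, the function $\ell(x(1-t)e)-1$ is $O(x^\delta(1-t)^\delta)$, and so are all its derivatives with respect to $x\partial_x$ and $(1-t)\partial_t$. The $j$th derivative in $t$ of its product with $(1-t)^aE$ is thus $O(x^\delta(1-t)^{a+\delta-j})$, which is integrable for $j\leq a+1$.

\subsection{The symbol at the equator}
Let $\beta_+=\pi-\iota$ and $\beta_-=\iota$. For $n=0,1,2$ and $\operatorname{Re}s>-1$, define
\[
A_n^\pm(s)=\int_0^{\beta_\pm}\sin^n(\beta_\pm-\beta)\sin^s\beta\dd\beta,\qquad
D_n^\pm(s)=\int_0^{\beta_\pm}\sin^n(\beta_\pm-\beta)\sin^s\beta\cos\beta\dd\beta .
\]

\begin{proposition}\label{prop:equator}
Let $w$ be a weight of order $a$. Then, in the variable $x=\rho$, $\rho^{-a}N_1$ is an $\Nc$-operator with symbol $A_a^+$, and $\rho^{-a}G_1$ is a $\Gc_a$-operator with symbol $S^{-s}A_a^-$. If $m\neq0$, then $m^{-1}\rho^{-a-1}N_2$ and $m^{-1}\rho^{-a-1}G_2$ are operators of the same two types, with symbols $D_a^+$ and $S^{-s}D_a^-$.
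\end{proposition}

\begin{proof}
Let $H(\rho,\eta)$ be either $\cos(m\gamma(\rho,\rho\eta))$ or $\sin(m\gamma(\rho,\rho\eta))/(m\rho)$. It is smooth on $[0,1/2]\times[-1,1]$, and $H(0,\eta)$ is $1$ or $\eta$, respectively. Put $z=\rho t$ in \eqref{N} and \eqref{G}. The northern kernel becomes
\[
\frac{1}{\sqrt{1-t^2}}\sum_\pm\rho^{-a}w(\rho\lambda_\pm(t))\,H\big(\rho,\pm\sqrt{1-t^2}\big),\qquad\lambda_\pm(t)=Ct\pm S\sqrt{1-t^2}.
\]
By \eqref{ell}, $\rho^{-a}w(\rho\lambda)-\max(\lambda,0)^a$ and its derivatives under $\rho\partial_\rho$ are $O(\rho^\delta)$ in $C^1([-1,1])$, as functions of $\lambda$. Since $\lambda_\pm$ and $\sqrt{1-t^2}$ belong to the algebra $W^{1,1}(0,1)$, this is an $\Nc$-kernel. By \eqref{limb} and the bound $Y\geq C\rho$, the southern kernel has the form \eqref{Gkernel}.

To compute the symbols, we let $\rho\to0$ and parametrize the two arcs by $|\omega_3|=\rho\sin\beta$ and $\omega\cdot e_\phi=\rho\cos\beta$. Then $\mu=\rho\sin(\beta_\pm-\beta)$, for $0<\beta<\beta_\pm$. We have $t=\sin\beta$ on the northern arc and $t=S^{-1}\sin\beta$ on the southern arc, which gives the stated formulae.
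\end{proof}

We have $\cos(\beta_\pm-\beta)\sin\beta=S-\sin(\beta_\pm-\beta)\cos\beta$. Using this, and integrating the derivative of $\sin^a(\beta_\pm-\beta)\sin^{s+1}\beta$ over $(0,\beta_\pm)$, we find
\begin{equation}\label{DA}
(s+a+1)D_a^\pm(s)=aS\,A_{a-1}^\pm(s).
\end{equation}
The determinant of the four symbols in Proposition \ref{prop:equator} is therefore
\begin{equation}\label{det0}
\frac{aS}{s+a+1}\,S^{-s}\Lambda_a(s),\qquad\text{where}\quad\Lambda_a=A_a^+A_{a-1}^--A_a^-A_{a-1}^+ .
\end{equation}
The next proposition is the key to the proof. It writes this difference of products as a single integral with a monotone density.

\begin{proposition}\label{prop:det}
Let $\psi(t)=(t-S)/(1-St)$, and let $M_n(s)=\int_S^1t^s\psi(t)^n(1-t^2)^{-1/2}\dd t$. Then
\begin{equation}\label{Lambda}
\Lambda_1(s)=\frac{2S^{s+1}}{s+1}M_1(s),\qquad\Lambda_2(s)=\frac{2S^{s+2}}{(s+1)(s+2)}M_2(s).
\end{equation}
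Consequently, $|S^{-s}\Lambda_a(s)|\geq c|s+1|^{-a-1/2}$ on $\Hh$.
\end{proposition}

\begin{proof}
Write $I^\pm=A_0^\pm$, so that $I^+-I^-=2M_0$. Integrating the derivative of $\cos\beta\sin^{s+1}\beta$, and using $\sin(\beta_\pm-\beta)=S\cos\beta\pm C\sin\beta$, we obtain
\begin{align}
(s+2)I^\pm(s+2)&=(s+1)I^\pm(s)\pm CS^{s+1},\label{rec0}\\
A_1^\pm(s)&=\frac{S^{s+2}}{s+1}\pm CI^\pm(s+1).\label{rec1}
\end{align}
Let $Q(s)=I^+(s+1)I^-(s)+I^-(s+1)I^+(s)$. By \eqref{rec1},
\[
\Lambda_1(s)=CQ(s)-\frac{2S^{s+2}}{s+1}M_0(s),
\]
and by \eqref{rec0},
\[
(s+1)Q(s)-(s+2)Q(s+1)=2CS^{s+1}M_0(s+1).
\]
As $n\to\infty$, we have $Q(s+n)=O(S^n)$. Summing the last identity over $s,s+1,\dots$ thus yields
\[
(s+1)Q(s)=2CS^{s+1}\int_S^1\frac{t^{s+1}}{(1-St)\sqrt{1-t^2}}\dd t .
\]
The first formula in \eqref{Lambda} now follows from
\begin{equation}\label{psi}
\frac{C^2t}{1-St}-S=\psi(t).
\end{equation}

Next, $A_2^\pm(s)=SD_1^\pm(s)\pm CA_1^\pm(s+1)$. Hence \eqref{DA}, \eqref{rec0} and \eqref{rec1} give
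\[
(s+2)A_2^\pm(s)=(1+sC^2)I^\pm(s)\pm CS^{s+1},
\]
and so $(s+2)\Lambda_2=-(1+sC^2)\Lambda_1+CS^{s+1}(A_1^++A_1^-)$. Inserting \eqref{rec1} and the formula for $\Lambda_1$, we have
\begin{equation}\label{L2}
\frac{(s+1)(s+2)}{2S^{s+1}}\Lambda_2(s)=CS^{s+2}-S^2M_1(s)+C^2(s+1)\big(M_0(s+1)-M_1(s)\big).
\end{equation}
Now $M_0(s+1)-M_1(s)=\int_S^1t^sg(t)\dd t$, where
\[
g(t)=\frac{S\sqrt{1-t^2}}{1-St},\qquad g(S)=\frac SC,\qquad g(1)=0,\qquad g'(t)=-\frac{S\psi(t)}{(1-St)\sqrt{1-t^2}}.
\]
When we integrate by parts, the boundary term cancels $CS^{s+2}$ in \eqref{L2}. By \eqref{psi}, the right side of \eqref{L2} becomes
\[
S\int_S^1t^s\psi(t)\Big(\frac{C^2t}{1-St}-S\Big)\frac{\mathrm{d}t}{\sqrt{1-t^2}}=SM_2(s).
\]
This proves \eqref{Lambda}. Finally, $\psi$ increases from $0$ to $1$ on $[S,1]$, so Lemma \ref{lem:symbols}(b) applies to $M_a$.
\end{proof}

\subsection{The system away from the equator}
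Fix $0<\rho_0<1$, and define
\[
v_0=\sqrt{1-\rho_0^2},\qquad\gamma_0=\arctan\frac{C\rho_0}{v_0},\qquad\kappa=\frac{C^2}{1-S^2\rho_0^2},\qquad b=\frac{C\rho_0\,w'(C\rho_0)}{w(C\rho_0)},
\]
\[
c_N=\frac{2w(C\rho_0)}{\sqrt{2\rho_0}},\qquad c_G=\frac{1}{\rho_0}\Big(\frac SC\Big)^{a+1}.
\]
We use the variables $\rho=\rho_0+x$ and $z=\rho_0+xt$. In the next proposition, $O(x^j)$ denotes $x^j$ times a smooth function of $(x,t)\in[0,x_0]\times[0,1]$.

\begin{proposition}\label{prop:local}
Let $w$ be a weight of order $a$, and let $p,q\in L^2(0,1)$ vanish on $(0,\rho_0)$. Put $p_0(x)=p(\rho_0+x)$ and $q_0(x)=q(\rho_0+x)$. Then, for small $x>0$,
\begin{align}
N_1p&=x^{1/2}\int_0^1(1-t)^{-1/2}\big(c_N+O(x)\big)p_0(xt)\dd t,\label{N1}\\
N_2p&=x^{3/2}\int_0^1(1-t)^{1/2}\Big(\frac{2mSb}{Cv_0}c_N+O(x)\Big)p_0(xt)\dd t,\label{N2}\\
G_hq&=x^{a+1}\int_0^1(1-t)^a\ell\big(x(1-t)e\big)\big(c_G+O(x)\big)h(\rho,Y)\,q_0(xt)\dd t,\label{Gh}
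\end{align}
where $e(x,t)$ is smooth and positive. Moreover,
\begin{equation}\label{gamma}
\gamma(\rho,Y)=\gamma_0+\frac{x}{Cv_0}(1-t+\kappa t)+O(x^2).
\end{equation}
If $N_1p+G_1q=0$ for small $x$, then $P(x)=x^{-a-1/2}p_0(x)$ is square integrable near $x=0$.
\end{proposition}

\begin{proof}
We have $y^2=x(1-t)(\rho+z)$, and $Cz\pm Sy$ is close to $C\rho_0>0$. The numerator in \eqref{N} is a smooth even function of $y$, and hence a smooth function of $(\rho,z,y^2)$. For $h=\cos m\gamma$, it equals $2w(C\rho_0)+O(x)$. For $h=\sin m\gamma$, it equals
\[
\big(w(Cz+Sy)-w(Cz-Sy)\big)\sin m\gamma(\rho,y)=y^2\Big(\frac{2mS\,w'(C\rho_0)}{v_0}+O(x)\Big).
\]
This proves \eqref{N1} and \eqref{N2}.

By \eqref{limb}, $S(Y-Cz)=x(1-t)e$, with $e=S/C+O(x)$, which gives \eqref{Gh}. Next, we have
\[
Y=C\rho_0+\frac{x(1-S^2t)}{C}+O(x^2),\qquad\sqrt{1-\rho^2}=v_0-\frac{x\rho_0}{v_0}+O(x^2).
\]
The coefficient of $x$ in $\gamma(\rho,Y)$ is therefore
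\[
\frac{v_0^2(1-S^2t)+C^2\rho_0^2}{Cv_0(v_0^2+C^2\rho_0^2)}=\frac{1-t+\kappa t}{Cv_0}.
\]

For the last claim, \eqref{N1} shows that $P\mapsto x^{-a-1}N_1(x^{a+1/2}P)$ is an $\Nc$-operator, with symbol $c_NB(s+a+3/2,1/2)$. By \eqref{Gkernel} and \eqref{Gh}, $x^{-a-1}G_1$ is a $\Gc_a$-operator. Lemma \ref{lem:volterra}(a) and \eqref{beta} provide $P_1\in L^2(0,\eps)$ with $N_1(x^{a+1/2}P_1)+G_1q=0$. Thus $p_0-x^{a+1/2}P_1$ is annihilated by $x^{-1/2}N_1$, which is an $\Nc$-operator with symbol $c_NB(s+1,1/2)$. By the uniqueness in Lemma \ref{lem:volterra}(a), $p_0=x^{a+1/2}P_1$ near $x=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $m\neq0$. By Proposition \ref{prop:system}, it suffices to show that \eqref{system} forces $p=q=0$ on $(0,r)$.

By Proposition \ref{prop:det}, the determinant \eqref{det0} has modulus at least $c|s+1|^{-a-3/2}$ on $\Hh$. Proposition \ref{prop:equator} and Lemma \ref{lem:volterra}(b) then show that $p$ and $q$ vanish near $0$. Let $(0,\rho_0)$ be the largest subinterval of $(0,r)$ starting at $0$ on which they both vanish, and suppose that $\rho_0<r$.

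By Proposition \ref{prop:local}, we may regard \eqref{system} as a system for the $L^2$ functions $(P,q_0)$ near $x=0$. Let
\[
B_N(s)=c_NB(s+a+3/2,1/2),\qquad B_G(s)=c_GB(s+1,a+1).
\]
By \eqref{beta}, $|B_NB_G|\geq c|s+1|^{-a-3/2}$ on $\Hh$. After division by $x^{a+1}$, the first equation has the symbols
\[
\big(B_N,\ \cos(m\gamma_0)B_G\big).
\]
For the second equation, there are two cases.

Suppose that $\sin m\gamma_0\neq0$. We divide the second equation by $x^{a+1}$. By \eqref{N2} and \eqref{Gh}, its symbols are $(0,\ \sin(m\gamma_0)B_G)$, so the determinant is $\sin(m\gamma_0)B_NB_G$.

Suppose instead that $\sin m\gamma_0=0$, so that $\cos m\gamma_0=\pm1$. By \eqref{gamma},
\[
\sin m\gamma(\rho,Y)=\cos(m\gamma_0)\frac{mx}{Cv_0}(1-t+\kappa t)+O(x^2).
\]
We multiply the second equation by $Cv_0m^{-1}x^{-a-2}$. This gives an $\Nc$-operator and a $\Gc_a$-operator, with symbols
\begin{align*}
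2Sb\,c_NB(s+a+3/2,3/2)&=\frac{Sb}{s+a+2}B_N,\\
\cos(m\gamma_0)c_G\big(B(s+1,a+2)+\kappa B(s+2,a+1)\big)&=\cos(m\gamma_0)\frac{a+1+\kappa(s+1)}{s+a+2}B_G .
\end{align*}
The determinant is now
\begin{equation}\label{det1}
\cos(m\gamma_0)\,\frac{\kappa(s+1)+a+1-Sb}{s+a+2}\,B_NB_G .
\end{equation}
Since $w$ is admissible, $b\leq a+1$, and so $a+1-Sb>0$. The numerator in \eqref{det1} therefore has modulus at least $\kappa|s+1|$ on $\Hh$.

In both cases, Lemma \ref{lem:volterra}(b) shows that $P=q_0=0$ near $x=0$. This contradicts the choice of $\rho_0$, and completes the proof.
\end{proof}

\subsection{Mirror points and examples}
The defining function, $\omega\cdot e_\phi^\perp-v$, of our circles does not involve $\omega_3$. Hence the mirror points $(\omega_1,\omega_2,\pm\omega_3)$ produce singularities at the same covector in the data whenever both are visible. This is a failure of the Bolker condition \cite{GS}, of the kind studied for radar in \cite{SU}. It does not destroy uniqueness because a southern point also affects the data as it crosses the limb. This is the contribution of the endpoint $z=\rho$ in \eqref{G}.

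The range of inclinations in Theorem \ref{thm:main} is sharp. If $\iota=\pi/2$, then $R_w$ annihilates every function which is odd in $\omega_3$. If $\iota=0$, then there is no Doppler shift to measure.

\begin{example}[Limb darkening laws]
If $\ell$ is concave and $\ell(0)>0$, then $\ell(\mu)/\mu$ is decreasing. Thus, after normalization, the following laws give admissible weights of order $1$. Here $u_1,u_2\geq0$, $u_1+u_2<1$, and $0<\alpha\leq1$.
\begin{align*}
&1-u_1(1-\mu)-u_2(1-\mu)^2&&\text{(constant, linear and quadratic laws)},\\
&1-u_1(1-\mu)-u_2(1-\mu^\alpha)&&\text{(square root and power laws)},\\
&1-u_1(1-\mu)-u_2\,\mu\log\mu&&\text{(logarithmic law)}.
\end{align*}
The fully darkened linear law gives $w=\mu^2$, which is admissible of order $2$.
\end{example}

\begin{example}[Radial magnetic fields]
In the weak field approximation, the circular polarization of a line measures the component of the magnetic field along the line of sight. For a radial field of strength $f$, this component is $\mu f$. The polarization profile is then proportional to the convolution of $R_wf$ with the derivative of the local profile, where $w=\mu^2\ell(\mu)$. By Theorem \ref{thm:main} with $a=2$, it determines the field on $Z_1$ up to a zonal function.
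\end{example}

For spotted stars, there is no ambiguity as long as the spots do not encircle the star.

\begin{corollary}
Let $w$ be admissible, and let $f,g\in L^2(\Sph)$ be real, with $f,g\leq1$. Suppose that, on almost every circle of latitude in $Z_1$, each of $f$ and $g$ equals $1$ on some set of positive length. If $R_wf=R_wg$, then $f=g$ on $Z_1$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $f-g$ is constant on almost every such circle. The constant is zero, because $f$ and $g$ have the same essential supremum on the circle.
\end{proof}

\section{The null space, and injectivity for two lines}\label{sect:null}

In this section, we study zonal functions, so $m=0$. The second equation in \eqref{system} is then trivial, and $h=1$ in the first.

\subsection{The null space}
Let $Z^-=\{\omega\in\Sph:-S<\omega_3<0\}$ be the visible southern zone.

\begin{theorem}\label{thm:null}
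Let $0<\iota<\pi/2$, and let $w$ be an admissible weight of order $1$. Then restriction to $Z^-$ is a bijection from the null space of $R_w$ in $L^2(Z_1)$ onto the space of zonal functions in $L^2(Z^-)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:system}, we must show that, for each $q\in L^2(0,1)$, there is exactly one $p\in L^2(0,1)$ with $N_1p+G_1q=0$.

The limit kernel of $\rho^{-1}N_1$ at the equator is
\[
k_0(t)=\begin{cases}S+Ct(1-t^2)^{-1/2},&0<t<S,\\ 2Ct(1-t^2)^{-1/2},&S\leq t<1.\end{cases}
\]
It satisfies the hypotheses of Lemma \ref{lem:symbols}(b). By Lemma \ref{lem:volterra}(a), there is exactly one solution on some interval $(0,\eps)$.

To continue this solution, we write
\[
F(\rho):=\rho^{-1/2}(N_1p+G_1q)(\rho)=\int_0^\rho\frac{g_+(\rho,z)p(z)+g_-(\rho,z)q(z)}{\sqrt{\rho-z}}\dd z,
\]
where
\[
g_+=\frac{w(Cz+Sy)+w(Cz-Sy)}{\sqrt{\rho(\rho+z)}},\qquad g_-=\frac{S\sqrt{\rho-z}\;w(S(Y-Cz))}{\sqrt\rho\;Y}.
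\]
These functions are bounded for $0<z\leq\rho\leq1$, with $g_+(\rho,\rho)=\sqrt2\,C\ell(C\rho)\geq c$ and $g_-(\rho,\rho)=0$. They are Lipschitz in $\rho$, and $|\partial_\rho g_\pm|\leq c/\rho$. For $g_-$, this follows from \eqref{limb} and the boundedness of $w'$. For $g_+$, the only term which needs attention contains the factor
\[
\frac{\rho}{y}\big(w'(Cz+Sy)-w'(Cz-Sy)\big).
\]
This is bounded when $y/\rho$ is bounded below. When $y/\rho$ is small, both arguments are comparable to $\rho$, and the factor is bounded because $|w''(\mu)|\leq c/\mu$.

We now apply the Abel transform, which is injective:
\[
\int_0^\rho\frac{F(\rho')}{\sqrt{\rho-\rho'}}\dd\rho'=\int_0^\rho(H_+p+H_-q)\dd z,\qquad H_\pm(\rho,z)=\int_0^1\frac{g_\pm(z+t(\rho-z),z)}{\sqrt{t(1-t)}}\dd t .
\]
Since $z+t(\rho-z)\geq t\rho$, we have $|\partial_\rho H_\pm|\leq c/\rho$. Differentiating, we see that $F$ vanishes on an interval $(0,r)$ if and only if
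\[
\pi g_+(\rho,\rho)p(\rho)+\int_0^\rho\big(\partial_\rho H_+(\rho,z)p(z)+\partial_\rho H_-(\rho,z)q(z)\big)\dd z=0
\]
almost everywhere on $(0,r)$. Once $p$ is known on $(0,\eps)$, this is a Volterra equation of the second kind on $(\eps,1)$, with bounded kernel and bounded source. It has a unique solution in $L^2(\eps,1)$.
\end{proof}

Thus, a single line gives no information on the longitudinal averages of $f$ in $Z^-$, unless something is known about $f$ in the north. If these averages are supplied, then the data determine $f$ on all of $Z_1$.

\subsection{Injectivity}
Limb darkening depends on wavelength. The next theorem shows that this can be used to remove the null space, when the same function $f$ is observed in two lines.

\begin{theorem}\label{thm:two}
Let $0<\iota<\pi/2$ and $0<r\leq1$. Let $w$ be an admissible weight of order $1$, and suppose that $\hat w-w$ is a nonzero multiple of a weight of order $2$. If $f\in L^2(\Sph)$, and $R_wf$ and $R_{\hat w}f$ vanish for $v^2>1-r^2$, then $f=0$ on $Z_r$. In particular, $(R_w,R_{\hat w})$ is injective on $L^2(Z_1)$.
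\end{theorem}

The hypothesis holds for any two distinct linear laws $1-u(1-\mu)$ with $0\leq u<1$. After normalization, their weights differ by a nonzero multiple of $\mu^2$.

\begin{proof}
By Theorem \ref{thm:main}, $f$ is zonal on $Z_r$. Let $w'_*$ denote the weight of order $2$ in the statement, and let $N',G'$ be the operators \eqref{N} and \eqref{G} for this weight, with $h=1$. Then
\[
N_1p+G_1q=0,\qquad N'p+G'q=0\qquad\text{on }(0,r).
\]
We divide the first equation by $\rho$ and the second by $\rho^2$. By Proposition \ref{prop:equator}, and since $\Gc_2\subset\Gc_1$, this is a system as in Lemma \ref{lem:volterra} with $a=1$. Its determinant is
\[
S^{-s}(A_1^+A_2^--A_1^-A_2^+)=-S^{-s}\Lambda_2(s),
\]
which has modulus at least $c|s+1|^{-5/2}$ on $\Hh$, by Proposition \ref{prop:det}. Hence $p$ and $q$ vanish near $0$.

Suppose that they vanish on $(0,\rho_0)$, with $0<\rho_0<r$. By Proposition \ref{prop:local} for the weight $w$, the function $P=x^{-3/2}p_0$ is square integrable near $x=0$. We divide both equations by $x^2$, and use \eqref{N1} and \eqref{Gh} for each weight. The matrix of symbols for $(P,q_0)$ is
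\[
\begin{pmatrix}c_NB(s+5/2,1/2)&c_GB(s+1,2)\\ c_N'B(s+5/2,1/2)&0\end{pmatrix},
\]
where $c_N'>0$ is the constant $c_N$ for the weight of order $2$. By \eqref{beta} and Lemma \ref{lem:volterra}(b), $p$ and $q$ vanish on a larger interval. It follows that they vanish on $(0,r)$.
\end{proof}

\section{Conclusions and further work}

We have found the null space of the Doppler imaging transform for all inclinations $0<\iota<\pi/2$ and all admissible weights of order $1$. It consists of zonal functions, one for each zonal function on the visible southern zone. Every other feature of the visible surface is determined by the data, and the hemisphere in which it lies is determined too. Two lines with different linear limb darkening laws determine the visible surface completely.

Our theorems concern the linear model with rigid rotation, known inclination, and exact data at all phases. We have not proved stability estimates, and the mirror points suggest that recovery in the southern zone is poorly conditioned. Admissibility was used only to locate the zero of \eqref{det1}, and we do not know whether it can be dropped when $r=1$. It would also be of interest to treat unknown inclination, differential rotation, local profiles which depend nonlinearly on $f$, and magnetic fields which are not radial.

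\begin{thebibliography}{99}

\bibitem{AGL} G.~Ambartsoumian, R.~Gouia-Zarrad, and M.~A. Lewis. Inversion of the circular Radon transform on an annulus. \emph{Inverse Problems}, 26:105015, 2010.

\bibitem{Cormack} A.~M. Cormack. Representation of a function by its line integrals, with some radiological applications. \emph{J. Appl. Phys.}, 34:2722--2727, 1963.

\bibitem{Crossfield} I.~J.~M. Crossfield et al. A global cloud map of the nearest known brown dwarf. \emph{Nature}, 505:654--656, 2014.

\bibitem{Deutsch} A.~J. Deutsch. Harmonic analysis of the periodic spectrum variables. In \emph{Electromagnetic Phenomena in Cosmical Physics}, IAU Symposium 6, 1958.

\bibitem{GRS} S.~Gindikin, J.~Reeds, and L.~Shepp. Spherical tomography and spherical integral geometry. In \emph{Tomography, Impedance Imaging, and Integral Geometry}, Lectures in Appl. Math. 30, pages 83--92. Amer. Math. Soc., 1994.

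\bibitem{Goncharskii} A.~V. Goncharskii, V.~V. Stepanov, V.~L. Khokhlova, and A.~G. Yagola. Mapping of chemical elements on the surfaces of Ap stars. I. \emph{Soviet Astron.}, 26:690, 1982.

\bibitem{GS} V.~Guillemin and S.~Sternberg. \emph{Geometric Asymptotics}. Amer. Math. Soc., 1977.

\bibitem{HQ} R.~Hielscher and M.~Quellmalz. Reconstructing a function on the sphere from its means along vertical slices. \emph{Inverse Probl. Imaging}, 10:711--739, 2016.

\bibitem{Luger} R.~Luger, M.~Bedell, D.~Foreman-Mackey, I.~J.~M. Crossfield, L.~L. Zhao, and D.~W. Hogg. Mapping stellar surfaces III: An efficient, scalable, and open-source Doppler imaging model. arXiv:2110.06271, 2021.

\bibitem{PTV} N.~E. Piskunov, I.~Tuominen, and O.~Vilhu. Surface imaging of late-type stars. \emph{Astron. Astrophys.}, 230:363--370, 1990.

\bibitem{Polya} G.~P\'olya. \"Uber die Nullstellen gewisser ganzer Funktionen. \emph{Math. Z.}, 2:352--383, 1918.

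\bibitem{Quinto} E.~T. Quinto. The invertibility of rotation invariant Radon transforms. \emph{J. Math. Anal. Appl.}, 91:510--522, 1983.

\bibitem{Rubin} B.~Rubin. The vertical slice transform in spherical tomography. arXiv:1807.07689, 2018.

\bibitem{SU} P.~Stefanov and G.~Uhlmann. Is a curved flight path in SAR better than a straight one? \emph{SIAM J. Appl. Math.}, 73:1596--1612, 2013.

\bibitem{Ureshino} Y.~Ureshino, H.~Kawahara, H.~Yama, and K.~Masuda. Bayesian Doppler imaging: Simultaneous inference of surface maps and geometric parameters. arXiv:2605.08544, 2026.

\bibitem{Vainikko} G.~Vainikko. Cordial Volterra integral equations 1. \emph{Numer. Funct. Anal. Optim.}, 30:1145--1172, 2009.

\bibitem{VP} S.~S. Vogt and G.~D. Penrod. Doppler imaging of spotted stars: Application to the RS Canum Venaticorum star HR 1099. \emph{Publ. Astron. Soc. Pac.}, 95:565--576, 1983.

\bibitem{VPH} S.~S. Vogt, G.~D. Penrod, and A.~P. Hatzes. Doppler images of rotating stars using maximum entropy image reconstruction. \emph{Astrophys. J.}, 321:496--515, 1987.

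\bibitem{WD} C.~A. Watson and V.~S. Dhillon. Roche tomography of cataclysmic variables: I. Artefacts and techniques. \emph{Mon. Not. R. Astron. Soc.}, 326:67--77, 2001.

\bibitem{ZS} G.~Zangerl and O.~Scherzer. Exact reconstruction in photoacoustic tomography with circular integrating detectors II: Spherical geometry. \emph{Math. Methods Appl. Sci.}, 33:1771--1782, 2010.

\end{thebibliography}

\end{document}
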